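\documentclass[12pt]{amsart}

\usepackage{amsfonts, amssymb}

\def\HH{{\rm H}}
\def\OO{{\mathcal O}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\ZZ{{\mathbb Z}}
\def\RR{{\mathbb R}}
\def\CC{{\mathbb C}}
\def\PS{{\mathbb P}_{\bf\Sigma}}
\def\Pic{{\rm Pic}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\title[On the theorem of Borisov and Hua]{On the theorem of Borisov
and Hua for smooth toric Fano Deligne-Mumford stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
We give a short proof of the theorem of Borisov and Hua that a smooth
toric Fano Deligne-Mumford stack has a full strong exceptional
collection of line bundles if its dimension or its Picard number is at
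most two. In dimension two, we describe their collection by a problem
of best uniform approximation. Both acyclicity and generation then
follow from knowing which sets of vertices of a convex polygon can be
separated by a line.
\end{abstract}

\maketitle

\section{Introduction}
King conjectured in \cite{King} that smooth complete toric varieties
have full strong exceptional collections of line bundles. This fails
for surfaces, see \cite{HP}, and for Fano varieties of Picard number
three, see \cite{Efimov}. In the positive direction, Borisov and Hua
\cite{BH} proved the following result on the toric stacks of \cite{BCS}.

\smallskip\noindent
{\bf Theorems \ref{pic1}, \ref{pic2} and \ref{delPezzo}.}
\emph{A smooth toric Fano DM stack $\PS$ of Picard number at most two,
or of dimension two, has a full strong exceptional collection of line
bundles. It consists of the line bundles whose classes lie in a generic
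translate of an explicit polytope $P\subset\Pic(\PS)\otimes\RR$.}
\smallskip

We give a simpler proof, for the same polytopes $P$ and for every
translate with no lattice points on its boundary.

The difficult case is that of dimension two, the del Pezzo case. The
argument of \cite{BH} classifies the faces of two zonotopes, inscribes
one of them in the other, and compares them with the cones of line
bundles that may have higher cohomology. It then studies translates of
facets and follows $P$ along a generic path. A second proof of
existence, due to Ishii and Ueda \cite{IU}, also covers nef-Fano
surfaces. It rests on the construction of consistent dimer models and
on the derived equivalences attached to them. The related construction
of \v{S}penko and Van den Bergh \cite{SV2} for toric Calabi-Yau
threefolds avoids dimers, but keeps the underlying algorithms for
cutting polygons. For more on Picard number two we refer to
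\cite{BW,HK} and to the classification in \cite{Tomonaga}.

Our main idea is to describe a divisor $\sum_i a_iE_i$ on a surface by
its cyclic differences $a_i-a_{i-1}$, and to measure it by the distance,
in the maximum norm, from the vector of differences to a certain
three-dimensional space $L$. Vectors of $L$ change sign at most twice
around the cycle. If the distance is less than $1$, then so do the
differences, being integers, and this kills $\HH^1$. On the other hand,
a nonzero error of best approximation reaches its extreme values at
four places with alternating signs. These places cut the cycle into
four arcs, and if the error exceeds $\frac12$, a Koszul complex built
from the arcs improves it. No faces of zonotopes or generic paths are
needed.

Several ingredients are borrowed. The polytopes $P$, the auxiliary
polygon of Section \ref{sec.dP}, and the uses of Koszul complexes in
Propositions \ref{slab} and \ref{exchange} come from \cite{BH},
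although we rely on no statement of that paper. Section \ref{sec.pic}
is a condensed form of its argument in low Picard number, and a similar
reduction of an extreme line bundle appears in \cite{BW}. The
alternation argument is Chebyshev's, see \cite[Chapter 3]{Cheney}.
Induction on the dilation factor of a zonotope, and then on the number
of extreme coefficients, was used by \v{S}penko and Van den Bergh
\cite{SV1} for modules of covariants. What we add is the passage to
cyclic differences and the two short arguments that it makes possible.

Section \ref{sec.stacks} recalls standard facts about toric stacks, and
Section \ref{sec.derived} contains the steps that are common to all
cases. Sections \ref{sec.pic} and \ref{sec.dP} treat low Picard number
and dimension two respectively. In Section \ref{comments} we check that
our collections agree with those of \cite{BH}.

\section{A review of toric Fano DM stacks}\label{sec.stacks}
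As in \cite{BH}, we work over $\CC$ with a lattice $N$ without torsion.
A smooth toric Fano DM stack is given by a simplicial polytope
$\Delta\subset N_\RR$ with vertices $v_1,\ldots,v_n\in N$ and with $0$
in its interior. We call $I\subseteq\{1,\ldots,n\}$ a \emph{face} if it
indexes the vertices of a proper, possibly empty, face of $\Delta$. Put
$$
U=\{z\in\CC^n\colon \{i\colon z_i=0\}\text{ is a face}\},\qquad
\Pic=\ZZ^n/\{(w\cdot v_i)_i\colon w\in N^*\}.
$$
Then $\PS=[U/G]$, where $G={\rm Hom}(\Pic,\CC^*)$. Each $a\in\Pic$ is a
character of $G$ and gives a line bundle $\OO(a)$ on $\PS$. We denote
the standard basis of $\ZZ^n$ by $(E_i)$ and put
$E_I=\sum_{i\in I}E_i$ and $K=-\sum_{i=1}^nE_i$. Functions on
$\Pic_\RR=\Pic\otimes\RR$ will also be viewed as functions on $\Pic$
and on $\RR^n$.

We need the usual formula for cohomology. Let $C_I$ be the simplicial
complex of all faces contained in $I$. For $c\in\ZZ^n$ put
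$I(c)=\{i\colon c_i<0\}$. By \cite[Theorem 9.1.3]{CLS}, applied to the
zero divisor on the toric variety $U$, the part of $\HH^q(U,\OO)$ of
multidegree $c$ is the reduced cohomology
$\widetilde\HH^{q-1}(C_{I(c)},\CC)$. Since taking a weight space of $G$
is exact, we get
\begin{equation}\label{coh}
\HH^q(\PS,\OO(a))=\bigoplus_{c\in\ZZ^n\text{ of class }a}
\widetilde\HH^{q-1}(C_{I(c)},\CC).
\end{equation}
The vectors $c$ with $I(c)=\emptyset$ give the monomial basis of
$\HH^0$ and contribute nothing for $q>0$.

\begin{definition}
A family $\cA$ of disjoint nonempty subsets of $\{1,\ldots,n\}$ is a
\emph{Koszul family} if the monomials $\prod_{i\in A}z_i$, $A\in\cA$,
have no common zero in $U$. An \emph{$\cA$-set} is a union of one or
more members of $\cA$.
\end{definition}

\begin{proposition}\label{koszul}
Let $\cA$ be a Koszul family. Then $\OO(a)$ lies in the triangulated
category generated by the bundles $\OO(a-E_J)$ for all $\cA$-sets $J$.
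The same holds for the bundles $\OO(a+E_J)$.
\end{proposition}

\begin{proof}
The Koszul complex of the monomials is exact on $U$. It has $\OO$ at one
end, and its other terms are direct sums of the $\OO(-E_J)$. Tensor this
complex, or its dual, with $\OO(a)$.
\end{proof}

\section{Windows and the derived category}\label{sec.derived}
In this section we reduce the theorem to two combinatorial statements.
Recall that a sequence of line bundles is a \emph{strong exceptional
collection} if all higher ${\rm Ext}$ groups among its members vanish,
their endomorphisms are scalars, and there are no nonzero maps from
later members to earlier ones. It is \emph{full} if it generates the
bounded derived category of coherent sheaves $D^b(\PS)$.

Since $0$ is interior to $\Delta$, we can fix $r_i>0$ with
$\sum_ir_i=1$ and $\sum_ir_iv_i=0$. Then $f(x)=\sum_ir_ix_i$ is a linear
function on $\Pic_\RR$ with $f(K)=-1$. Suppose we are also given a
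seminorm $\|\cdot\|$ on $\Pic_\RR$ which vanishes exactly on $\RR K$.
Then $\max(|f(x)|,\|x\|)$ is a norm, and our window is its ball
$$
P=\{x\in\Pic_\RR\colon |f(x)|\leq\tfrac12,\ \|x\|\leq\tfrac12\}.
$$

\begin{definition}
For $p\in\Pic_\RR$, let $S$ be the finite set of bundles $\OO(a)$ such
that $a$ maps into $p+P$, and let $D\subseteq D^b(\PS)$ be the
triangulated subcategory generated by $S$. We call $p$ \emph{generic}
if no element of $\Pic$ maps to the boundary of $p+P$. This is an open
and dense condition. The \emph{slab} is the set of $a\in\Pic$ with
$|f(a-p)|\leq\frac12$. A class $a$ is \emph{missing} if it lies in the
slab and $\OO(a)\notin D$.
\end{definition}

\begin{remark}\label{least}
Only finitely many classes in the slab have $\|a-p\|$ below a given
bound. So if there are missing classes, then $\|a-p\|$ attains a least
value $h$ on them. We have $h>\frac12$, because $S\subset D$.
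\end{remark}

\begin{proposition}\label{strong}
Suppose that $C_{I(c)}$ is contractible for every $c\in\ZZ^n$ such that
$\|c\|<1$ and $I(c)$ is proper and nonempty. Then for generic $p$ the
set $S$, ordered by the values of $f$, is a strong exceptional
collection.
\end{proposition}

\begin{proof}
Let $\OO(a),\OO(b)\in S$, and let $c\in\ZZ^n$ have class $b-a$. As $p$
is generic, $\|c\|<1$ and $f(c)>-1$. The second inequality shows that
$I(c)$ is proper. So $\OO(b-a)$ has no higher cohomology by \eqref{coh}.
If $I(c)=\emptyset$, then $c=0$ or $f(b)>f(a)$, which gives the
conditions on ${\rm Hom}$.
\end{proof}

\begin{proposition}\label{slab}
If no class is missing, then $D=D^b(\PS)$.
\end{proposition}

\begin{proof}
The $n$ singletons form a Koszul family. If $f(a-p)>\frac12$ and
$J\neq\emptyset$, then
$$
-\tfrac12<f(a-E_J-p)\leq f(a-p)-\min_ir_i.
$$
By Proposition \ref{koszul} and induction, $D$ contains all $\OO(a)$
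above the slab. Using $a+E_J$ instead, we get all $\OO(a)$ below it.
Finally, every coherent sheaf on $\PS$ comes from a finitely generated
$\Pic$-graded module over $\CC[z_1,\ldots,z_n]$. By Hilbert's syzygy
theorem it has a finite resolution by direct sums of the $\OO(a)$.
\end{proof}

\begin{proposition}\label{exchange}
Let $\cA$ and $\cB$ be Koszul families whose unions $A$ and $B$ are
complementary in $\{1,\ldots,n\}$. If $a$ is missing, then so is either
$a-E_J$ for some $\cA$-set $J$, or $a+E_J$ for some $\cB$-set $J$.
\end{proposition}

\begin{proof}
Since $f(E_A)+f(E_B)=1$, we have $f(a-E_A-p)\geq-\frac12$ or
$f(a+E_B-p)\leq\frac12$. In the first case $a-E_J$ lies in the slab for
every $\cA$-set $J$, and in the second case $a+E_J$ does for every
$\cB$-set $J$. By Proposition \ref{koszul}, the corresponding bundles
cannot all lie in $D$.
\end{proof}

\section{The case of Picard number one or two}\label{sec.pic}
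In Picard number one we have $\Pic_\RR=\RR K$, and the seminorm is zero.

\begin{theorem}\label{pic1}
If ${\rm rk}(\Pic)=1$ and $p$ is generic, then $S$ is a full strong
exceptional collection.
\end{theorem}

\begin{proof}
The polytope $\Delta$ is a simplex, hence so is $C_I$ for every proper
nonempty $I$. No class is missing, since $S$ is the whole slab. Apply
Propositions \ref{strong} and \ref{slab}.
\end{proof}

In Picard number two we have $n={\rm rk}(N)+2$. Up to scaling, there is
one nonzero relation $\sum_i\alpha_iv_i=0$ with $\sum_i\alpha_i=0$. Put
$\alpha(x)=\sum_i\alpha_ix_i$ and $I_\pm=\{i\colon\pm\alpha_i>0\}$, and
scale so that $\alpha(E_{I_\pm})=\pm1$. The function $\alpha$ descends
to $\Pic_\RR$, where its kernel is $\RR K$. We take $\|x\|=|\alpha(x)|$.

\begin{proposition}\label{faces}
The sets $I_+$ and $I_-$ are complementary, and $I$ is a face if and
only if it contains neither of them.
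\end{proposition}

\begin{proof}
The vectors of values of affine functions at $v_1,\ldots,v_n$ form the
hyperplane $\alpha=0$ in $\RR^n$. As $\Delta$ is simplicial, $I$ is a
face if and only if some nonzero $y\in\RR_{\geq0}^n$ with $\alpha(y)=0$
vanishes on $I$. If $\alpha_i=0$, then $y=E_i$ gives a face with
${\rm rk}(N)+1$ elements, which is impossible. So all $\alpha_i$ are
nonzero, and $y$ exists exactly when the complement of $I$ meets both
$I_+$ and $I_-$.
\end{proof}

\begin{theorem}\label{pic2}
If ${\rm rk}(\Pic)=2$ and $p$ is generic, then $S$ is a full strong
exceptional collection.
\end{theorem}

\begin{proof}
Let $c$ be as in Proposition \ref{strong}. We have $I(c)\neq I_\pm$,
since otherwise $\mp\alpha(c)\geq1$. So $I(c)$ meets one of $I_\pm$ in a
proper nonempty subset. By Proposition \ref{faces}, the complex
$C_{I(c)}$ is a cone with apex at any element of this subset. Thus
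Proposition \ref{strong} applies.

Suppose that some class is missing, and take a missing $a$ with the
least value $h>\frac12$ of $\|a-p\|$. After changing the sign of
$\alpha$ if necessary, $\alpha(a-p)=h$. The singletons in $I_+$ form a
Koszul family $\cA$, and those in $I_-$ form a Koszul family $\cB$.
Proposition \ref{exchange} gives a missing class $b$ with
$$
-h<h-1\leq\alpha(b-p)<h,
$$
a contradiction. So $S$ is full by Proposition \ref{slab}.
\end{proof}

\section{The case of del Pezzo toric stacks}\label{sec.dP}
In this section $\Delta$ is a polygon. We index its vertices by
$\ZZ/n\ZZ$ in cyclic order, so that the nonempty faces are the sets
$\{i\}$ and $\{i,i+1\}$. For $i\neq j$ we write $[i,j)$ for the arc
$\{i,i+1,\ldots,j-1\}$.

The sides $t_i=v_i-v_{i-1}$ have distinct directions, which are in
cyclic order. Fix $\phi_i>0$ such that the points $u_i=t_i/\phi_i$ are
the consecutive vertices of a convex polygon. For example, $\phi_i$ can
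be the Euclidean length of $t_i$, which puts the $u_i$ on a circle.

\begin{definition}\label{norm}
Let $L\subseteq\RR^n$ be the space of vectors
$(w\cdot t_i+\lambda\phi_i)_i$ with $w\in N_\RR^*$ and $\lambda\in\RR$.
For $x\in\RR^n$ put
$$
(\delta x)_i=x_i-x_{i-1},\qquad
\|x\|=\min_{\ell\in L}\,\max_i\,|(\delta x)_i-\ell_i|.
$$
\end{definition}

The coordinates of $\delta x$ add up to zero, as do the $t_i$. So
$\delta x\in L$ forces $\lambda=0$, and it holds exactly when
$x_i-w\cdot v_i$ is independent of $i$ for some $w$. Therefore
$\|\cdot\|$ is a seminorm on $\Pic_\RR$ that vanishes exactly on
$\RR K$, as Section \ref{sec.derived} requires.

We say that disjoint subsets $I_+$ and $I_-$ of $\ZZ/n\ZZ$
\emph{interlace} if there are four distinct indices $i_1,j_1,i_2,j_2$,
in this cyclic order, with $i_1,i_2\in I_+$ and $j_1,j_2\in I_-$. The
next statement is all the convex geometry that we need.

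\begin{proposition}\label{separate}
Disjoint sets $I_+$ and $I_-$ interlace if and only if no $\ell\in L$ is
positive on $I_+$ and negative on $I_-$.
\end{proposition}

\begin{proof}
The elements of $L$ are the vectors $(\phi_ig(u_i))_i$, where $g$ is an
affine function on $N_\RR$. If the sets interlace, then the diagonals
$u_{i_1}u_{i_2}$ and $u_{j_1}u_{j_2}$ cross, so $g$ cannot be positive
on the first and negative on the second. Suppose that they do not
interlace. If one of them is empty, take a constant $g$. Otherwise they
lie in complementary arcs. Two sides of the polygon $u_1\ldots u_n$ join
these arcs, and the line through their midpoints strictly separates the
arcs.
\end{proof}

\begin{theorem}\label{delPezzo}
If ${\rm rk}(N)=2$ and $p$ is generic, then $S$ is a full strong
exceptional collection.
\end{theorem}

\begin{proof}
{\bf The collection is strong exceptional.}
Let $c$ be as in Proposition \ref{strong}, and pick $\ell\in L$ with
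$|(\delta c)_i-\ell_i|<1$ for all $i$. Since $\delta c$ is integral,
$\ell$ is positive where $\delta c$ is positive, and negative where
$\delta c$ is negative. By Proposition \ref{separate} these two sets do
not interlace. But $\delta c$ is negative each time the cycle enters
$I(c)$, and positive each time it leaves. Hence $I(c)$ is a single arc,
$C_{I(c)}$ is contractible, and Proposition \ref{strong} applies.

{\bf The collection is full.}
Suppose that some class is missing, and let $h>\frac12$ be as in Remark
\ref{least}. Lift $p$ to $\RR^n$. Consider the pairs
$(a,\ell)\in\ZZ^n\times L$ such that the class of $a$ is missing and all
coordinates of the error
$$
\rho=\delta(a-p)-\ell
$$
lie in $[-h,h]$. Such pairs exist by the definition of $h$. Choose one
with the fewest coordinates equal to $\pm h$, and put
$I_\pm=\{i\colon\rho_i=\pm h\}$.

The sets $I_+$ and $I_-$ interlace. Indeed, otherwise Proposition
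\ref{separate} gives $\ell'\in L$ which is positive on $I_+$ and
negative on $I_-$. For small $\epsilon>0$ all coordinates of
$\rho-\epsilon\ell'$ then lie in $(-h,h)$. This gives $\|a-p\|<h$,
contrary to the definition of $h$.

So we have $i_1,j_1,i_2,j_2$ in cyclic order, at which $\rho$ takes the
values $h,-h,h,-h$. Put
$$
\cA=\{[i_1,j_1),\,[i_2,j_2)\},\qquad
\cB=\{[j_1,i_2),\,[j_2,i_1)\}.
$$
The four arcs are nonempty and partition the cycle. No face meets two
opposite arcs, so $\cA$ and $\cB$ are Koszul families. By Proposition
\ref{exchange}, we get a vector $b$ with missing class either by
subtracting from $a$ one or both of $E_{[i_1,j_1)}$, $E_{[i_2,j_2)}$, or
by adding to it one or both of $E_{[j_1,i_2)}$, $E_{[j_2,i_1)}$. In
$\ZZ^n$ we have
$$
\delta(-E_{[i,j)})=\delta(E_{[j,i)})=E_j-E_i.
$$
Thus the error of $(b,\ell)$ differs from $\rho$ at two or four of the
chosen indices, and nowhere else. Each change replaces $h$ by $h-1$ or
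$-h$ by $1-h$. Since $|h-1|<h$, the new error has all coordinates in
$[-h,h]$ and fewer of them equal to $\pm h$. This contradicts the choice
of $(a,\ell)$. So no class is missing, and $S$ is full by Proposition
\ref{slab}.
\end{proof}

\section{Comments}\label{comments}
We now check that the above theorems recover the collections of
\cite{BH} themselves. In Picard number one, the collection of
\cite[Proposition 5.1]{BH} is given by $-1<f(a)\leq0$. This is $S$ when
$f(p)$ is slightly larger than $-\frac12$. In Picard number two, $P$ is
by definition the parallelogram of \cite[Theorem 5.11]{BH}.

In dimension two, write $\widehat x$ for the image of $x$ in
$\Pic_\RR/\RR K$. The polytope of \cite[Theorem 7.3]{BH} is given by
$|f(x)|\leq\frac12$ and
$\widehat x\in\frac12\sum_i[-\widehat t_i,\widehat t_i]$, where the
$\widehat t_i$ are determined by
$\widehat t_{i+1}-\widehat t_i=\widehat E_i$ and
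$\sum_i\phi_i\widehat t_i=0$. Define $\pi\colon\RR^n\to\Pic_\RR/\RR K$
by $\pi(s)=-\sum_is_i\widehat t_i$. Summation by parts gives
$\pi(\delta x)=\widehat x$. Hence $\pi$ is onto and kills the vectors
$(w\cdot t_i)_i$. It also kills $(\phi_i)_i$. Both $L$ and the kernel of
$\pi$ have dimension three, so they are equal. Consequently,
$$
\|x\|\leq\tfrac12\iff
\widehat x\in\pi\big([-\tfrac12,\tfrac12]^n\big)
=\tfrac12\sum_i[-\widehat t_i,\widehat t_i],
$$
and the two polytopes coincide for every choice of $(r_i)$ and
$(\phi_i)$.

Genericity of $p$ was used only in Proposition \ref{strong}. So in all
three cases the line bundles in any translate of the closed window $P$
generate the derived category.

Finally, Proposition \ref{separate} needs the points $u_i$ to be
distinct, which fails when three of the $v_i$ are collinear. Thus the
argument as given, like that of \cite{BH}, does not cover the nef-Fano
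surfaces treated in \cite{IU}.

\end{document}
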